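\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Low Froude number limit for viscous surface waves]
{Low Froude number limit and global large solutions for the viscous surface wave problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

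\begin{abstract}
We study a two or three dimensional layer of viscous incompressible fluid which sticks to a flat bottom and has a free surface subject to gravity and surface tension. We prove that initial velocities of \emph{arbitrary size} generate unique global strong solutions if the Froude number is small and the corresponding flow under a rigid lid is globally regular. The last condition always holds in two dimensions, and we show that it holds in three dimensions under fast rotation. We also justify the rigid lid approximation globally in time for ill-prepared data. The admissible range of the surface tension contains both the regime of small viscosity and the regime of a deep layer of a given liquid.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $d\in\{2,3\}$ and let $\Sigma$ be $\mathbb{R}^{d-1}$ or $(\mathbb{R}/2\pi\mathbb{Z})^{d-1}$. We study the Navier--Stokes equations in the moving layer $\Omega_h=\{(x',y)\in\Sigma\times\mathbb{R}\,;\,-1<y<h(t,x')\}$:
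\begin{equation}\label{eq:FS}
\begin{dcases}
\partial_tu+(u\cdot\nabla)u+\omega e_3\times u-\Delta u+\nabla p=0,\quad \div u=0&\text{in }\Omega_h,\\
(pI-2\DD u)\mathbf{n}=\big(\ep^{-2}h-\sigma\mathcal{K}(h)\big)\mathbf{n},\quad \partial_th=u\cdot\mathbf{n}&\text{on }y=h,\\
u=0&\text{on }y=-1.
\end{dcases}
\end{equation}
The unknowns are the velocity $u=(u',u_d)$, the deviation $p$ of the pressure from the hydrostatic one, and the elevation $h$ of the surface. We write $\DD u$ for the symmetric part of $\nabla u$ and set
\[
\mathbf{n}=(-\nabla'h,1),\qquad \mathcal{K}(h)=\div'\big((1+|\nabla'h|^2)^{-1/2}\nabla'h\big).
\]
The constant $\omega\in\mathbb{R}$ is the Coriolis parameter. It may vanish, and we put $\omega=0$ if $d=2$.

The units of length and time are $\ell$ and $\ell^2/\nu$, where $\ell$ is the depth and $\nu$ the viscosity. Thus the size of $u$ is the Reynolds number. With the gravity $g$ and the kinematic surface tension $\sigma_*$, the Froude number is $\ep=\nu/\sqrt{g\ell^3}$, and $\sigma=\sigma_*\ell/\nu^2$. We always assume that $0<\ep\le1$ and
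\begin{equation}\label{sigma}
K^{-1}\ep^{-1/2}\le\sigma\le K\ep^{-2}
\end{equation}
for a fixed $K\ge1$. For given $g,\sigma_*,\ell_0,\nu_0>0$, this holds with a single $K$ for all $\ell\ge\ell_0$ and $\nu\le\nu_0$.

As $\ep\to0$, the surface flattens and carries waves of frequency $\ep^{-1}$. The rigid lid approximation of oceanography discards these waves and replaces \eqref{eq:FS} by the following problem in $\Omega:=\Sigma\times(-1,0)$:
\begin{equation}\label{eq:lid}
\begin{dcases}
\partial_tw+(w\cdot\nabla)w+\omega e_3\times w-\Delta w+\nabla\pi=0,\quad\div w=0&\text{in }\Omega,\\
w_d=0,\quad\partial_yw'=0&\text{on }y=0,\\
w=0&\text{on }y=-1.
\end{dcases}
\end{equation}
Our goal is to justify this approximation for all times, and thereby to construct global solutions of \eqref{eq:FS} at \emph{every} Reynolds number.

We begin by fixing the domain with the change of variables of Beale \cite{Be84}. For a function $q$ on $\Sigma$, let $q^*:=e^{y|D'|}q$ and $\widetilde q:=(1+y)q^*$. We set
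\[
\Phi(x):=x+\widetilde he_d,\qquad b:=\nabla\widetilde h,\qquad J:=1+b_d,\qquad M:=J^{-1}(I+e_d\otimes b)
\]
and define $v$ on $\Omega$ by $u\circ\Phi=Mv$. With $\gamma v:=v_d|_{y=0}$, let
\[
V:=\{v\in H^1(\Omega)^d\,;\,\div v=0,\ v|_{y=-1}=0\},\qquad V^0:=\{v\in V\,;\,\gamma v=0\}.
\]
The field $u$ is solenoidal if and only if $v$ is, and $u\cdot\mathbf{n}=\gamma v$ on the surface. Put
\[
\theta:=\widetilde{\gamma v},\qquad B:=v-\theta e_d,\qquad \DD_hf:=\big(\DD(f\circ\Phi^{-1})\big)\circ\Phi .
\]
Testing \eqref{eq:FS} with $(M\ph)\circ\Phi^{-1}$, we are led to look for $v(t)\in V$ and $h$ such that
\begin{equation}\label{eq:main}
\begin{dcases}
\int_\Omega\big\{J\partial_t(Mv)+(B\cdot\nabla)(Mv)+\omega Je_3\times Mv\big\}\cdot M\ph\,dx\\
\qquad+2\int_\Omega J\,\DD_h(Mv):\DD_h(M\ph)\,dx+\int_\Sigma\big(\ep^{-2}h-\sigma\mathcal{K}(h)\big)\gamma\ph\,dx'=0,\\
\partial_th=\gamma v,\qquad (v,h)(0)=(v_0,h_0)
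\end{dcases}
\end{equation}
for all $\ph\in V$. In the class \eqref{class} below, the pressure is recovered by de Rham's theorem and \eqref{eq:FS} holds almost everywhere.

Let us review what is known. Local solutions were constructed by Beale \cite{Be81} without surface tension, and by Allain \cite{Al87} and Tani \cite{Ta96} with it. Beale \cite{Be84} proved global existence for small data with surface tension; see also \cite{TT95,NTY04,Ba11}. Guo--Tice \cite{GT13a,GT13b} and Wang \cite{Wa20} treated small data without surface tension, and Tan--Wang \cite{TW14} justified the limit $\sigma\to0$. All these global results require a small Reynolds number. Some restriction is to be expected, since at least for $\sigma=0$ a free surface may touch itself in finite time \cite{CCFGG19,CS19}. Estimates which are uniform for small viscosity are available locally in time \cite{MR17,WX21}. Rigid lid limits have been justified for inviscid models, see for instance Duch\^ene \cite{Du14}. To our knowledge, neither the global solvability of \eqref{eq:FS} for general large velocities at small Froude number nor the global convergence to \eqref{eq:lid} has been established.

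For compressible fluids in the whole space, the analogous questions are well understood. Danchin \cite{Da02} obtained global large solutions at small Mach number for subcritical data, and Fujii \cite{Fu24} reached the critical regularity. Rotating compressible fluids are treated by Fujii--Watanabe \cite{FW} and Li--Li--Li--Yang \cite{LLLY26}. We carry the method of \cite{Fu24} over to the free boundary problem.

To state the results, let $\Lambda:=(\ep^{-2}-\sigma\Delta')^{1/2}$, so that $\frac12\|\Lambda h\|_{L^2}^2$ is the linearized potential energy. Let $H^{s,k}$ be the space with the norm $\|\langle D'\rangle^sf\|_{H^k(\Omega)}$, and let $\mathbb{P}$ be the orthogonal projection of $L^2(\Omega)^d$ onto the closure of $V^0$.

\begin{thm}\label{thm:1}
For $R_1,R_2>0$, there exist positive constants $\ep_0$, $C$ and a function $\kappa(\ep)$ tending to $0$ as $\ep\to0$, which depend only on $\Sigma,K,\omega,R_1,R_2$ and have the following property. Let $0<\ep\le\ep_0$ and $0<T\le\infty$, and assume \eqref{sigma} and
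\begin{itemize}
\item[\bf(A1)] $v_0\in V$ and $\|v_0\|_{H^{2,1}}+\|\Lambda h_0\|_{H^3}\le R_1$.
\item[\bf(A2)] The problem \eqref{eq:lid} with $w(0)=\mathbb{P}v_0$ has a weak solution $w\in L^\infty(0,T;L^2)\cap L^2(0,T;V^0)$ such that $\|w\|_{L^2(0,T;L^\infty)}\le R_2$.
\end{itemize}
Then \eqref{eq:main} has a unique solution in the class
\begin{equation}\label{class}
\begin{gathered}
v\in C([0,T);H^{2,1})\cap L^2(0,T;H^{2,2}),\qquad\partial_tv\in L^2(0,T;H^{2,0}),\\
h\in C([0,T);H^4),\qquad\nabla'h\in L^2(0,T;H^{7/2}).
\end{gathered}
\end{equation}
It satisfies
\begin{gather}
\|v\|_{L^\infty(0,T;H^{3,0})\cap L^2(0,T;H^{3,1})}+\|\Lambda h\|_{L^\infty(0,T;H^3)}\le C,\label{main:bound}\\
\|v-w\|_{L^2(0,T;L^\infty)}+\|\partial_th\|_{L^2(0,T;H^3)}+\|\Lambda\nabla'h\|_{L^2(0,T;H^2)}\le C\kappa(\ep)^{1/8}.\label{main:limit}
\end{gather}
\end{thm}

\begin{thm}\label{thm:2}
For $R_1>0$, there exist $R_2,\omega_0>0$, depending only on $\Sigma$ and $R_1$, such that {\bf(A1)} implies {\bf(A2)} with $T=\infty$ in each of the following cases:
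\[
{\rm(i)}\ \ d=2,\qquad\qquad{\rm(ii)}\ \ d=3\ \text{ and }\ |\omega|\ge\omega_0.
\]
In these cases, therefore, all data satisfying {\bf(A1)} generate unique global solutions of \eqref{eq:main} for $\ep\le\ep_0(\Sigma,K,\omega,R_1)$, and \eqref{main:bound}, \eqref{main:limit} hold with $T=\infty$.
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item[(1)] The data are ill-prepared. Both the kinetic and the potential energy of the waves may be large, and no compatibility condition on the stress is needed. For small $\ep$, a bound on $\|u_0\|_{H^3(\Omega_{h_0})}+\|\Lambda h_0\|_{H^3}$ implies a bound as in {\bf(A1)}.
\item[(2)] By \eqref{main:bound}, we have $\|h(t)\|_{W^{1,\infty}}\le C\ep$ and $|u\circ\Phi-v|\le C\ep|v|$. So the surface remains a graph, and $u\circ\Phi-w\to0$ in $L^2(0,T;L^\infty)$.
\item[(3)] If $d=3$ and $\omega=0$, then {\bf(A2)} is a Serrin condition, and Theorem \ref{thm:1} applies as long as the limit flow is regular.
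\item[(4)] Our proof uses the lower bound in \eqref{sigma}, so it does not cover bounded or vanishing $\sigma$. We do not compute a rate for $\kappa$.
\end{itemize}
\end{rem}

We now describe the proof. Its scheme comes from Fujii \cite{Fu24}. One lets the energy norm $X$ be large and proves on each time interval $I$ an estimate of the form
\[
\|(v,h)\|_{X(I)}\le C\|\text{data at }\inf I\|+C\big(A[v](I)+o(1)\big)\|(v,h)\|_{X(I)}
\]
with a weaker quantity $A$. The share of the waves in $A$ is made small by first fixing a frequency threshold $\alpha$, beyond which only a tail is left, and then letting $\ep\to0$. The share of $w$ is made small by cutting the time axis into finitely many intervals.

Two new points arise. First, the Strichartz estimates of \cite{Fu24} are replaced by friction: an inviscid wave cannot satisfy the no-slip condition, and so it is damped at once. This mechanism was found for sound waves by Desjardins--Grenier--Lions--Masmoudi \cite{DGLM99}. It degenerates at high and at low frequencies, which is why the threshold is needed. For rotating fluids it corresponds to Ekman pumping (see \cite{CDGG06}), and it also yields Theorem \ref{thm:2} (ii).

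Second, the problem is quasilinear and has boundary layers. As in \cite{MR17,MRS}, our uniform bounds concern tangential derivatives. The terms $b\,\partial_tv$ and $b\,\nabla^2v$ are then products of a factor $O(\ep)$ and a factor whose natural bound is $O(\ep^{-1})$. The threshold argument improves the latter bound to $o(\ep^{-1})$, and these terms become perturbations.

Section \ref{sec:pre} collects the tools. Sections \ref{sec:lin} and \ref{sec:nonlin} treat the linearized problem and the nonlinear terms. The a priori estimates are derived in Section \ref{sec:apriori}, and the theorems are proved in Section \ref{sec:pf}.

Unless stated otherwise, constants $C$ depend only on $\Sigma$, $K$ and $\omega$, and further dependence is indicated. They never depend on $\ep$, $\sigma$ or the time interval. We abbreviate $L^p(I;\mathcal{X})$ to $L^p\mathcal{X}$.

\section{Preliminaries}\label{sec:pre}
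We denote the horizontal Fourier transform by $\widehat f(\xi,y)$, and $\int d\xi$ is a sum if $\Sigma$ is the torus. For functions of $y\in(-1,0)$, let $(\cdot,\cdot)$ and $|\cdot|_0$ be the inner product and the norm of $L^2$, and let $|\ph|_\xi^2:=\jx^2|\ph|_0^2+|\partial_y\ph|_0^2$. We have
\begin{equation}\label{agmon}
\sup_y|\ph(y)|^2\le C|\ph|_0|\ph|_\xi\le C\jx^{-1}|\ph|_\xi^2,
\end{equation}
and hence
\begin{equation}\label{emb}
\|f\|_{L^\infty_yH^s}^2\le C\|f\|_{H^{s,0}}\|f\|_{H^{s,1}},\qquad\|f\|_{L^\infty}\le C\|f\|_{H^{3/4,1}}.
\end{equation}
In the definition of $H^{s,-1}$, the space $H^{-1}(\Omega)$ is the dual of $H_0^1(\Omega)$. Thus $H^{1,0}\subset H^{2,-1}$, and $\nabla$ maps $H^{2,0}$ into $H^{2,-1}$.

Since $d-1\le2$, the space $\cM:=L^\infty_yH^2(\Sigma)$ is an algebra contained in $L^\infty$, and its elements are multipliers on $H^{1,0}$ and $H^{2,0}$. We also use the standard estimate
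\begin{equation}\label{tame}
\|f_1f_2\|_{H^s(\Sigma)}\le C\big(\|f_1\|_{L^\infty}\|f_2\|_{H^s(\Sigma)}+\|f_2\|_{L^\infty}\|f_1\|_{H^s(\Sigma)}\big),\qquad s\ge0,
\end{equation}
which carries over to $H^{s,0}$ by integration in $y$.

From $\int_{-1}^0e^{2y|\xi|}dy\le C\jx^{-1}$, we obtain the bounds
\begin{equation}\label{ext}
\begin{aligned}
\|\nabla^j\widetilde q\|_{L^\infty_yH^s}&\le C\|q\|_{H^{s+j}},&\|\nabla^j\widetilde q\|_{H^{s,0}}&\le C\|q\|_{H^{s+j-1/2}},\\
\|\nabla q^*\|_{H^{2,0}}&\le C\|\nabla'q\|_{H^{3/2}},&\|\nabla^3\widetilde q\|_{H^{2,0}}&\le C\|\nabla'q\|_{H^{7/2}}.
\end{aligned}
\end{equation}
Boundary terms are turned into volume terms by
\begin{equation}\label{gauss}
\int_\Sigma q\,\gamma\ph\,dx'=\int_\Omega\nabla q^*\cdot\ph\,dx,\qquad\ph\in V.
\end{equation}
We also write $\Lambda$ for its symbol. By \eqref{sigma},
\begin{equation}\label{Lambda}
\Lambda\ge\ep^{-1},\qquad C^{-1}\ep^{-1/4}\jx\le\Lambda\le C\ep^{-1}\jx,\qquad\jx^{1/2}\Lambda^{-1}\le C\ep^{1/2}.
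\end{equation}

Let
\[
a_0(v,\ph):=2\int_\Omega\DD v:\DD\ph\,dx,\qquad a(v,\ph):=a_0(v,\ph)+\omega\int_\Omega(e_3\times v)\cdot\ph\,dx.
\]
We quote Korn's inequality and the regularity of the Stokes problem; see \cite[Lemmas 2.7 and 3.3]{Be81} and the appendices of \cite{GT13a,GT13b}.

\begin{lemm}\label{lemm:stokes}
If $v\in H^1(\Omega)^d$ vanishes on $y=-1$, then $\|v\|_{H^1}^2\le Ca_0(v,v)$. If $v\in V$ and $f\in L^2$ satisfy $a_0(v,\ph)=\int_\Omega f\cdot\ph\,dx$ for all $\ph\in V$, then $\|v\|_{H^2}\le C\|f\|_{L^2}$.
\end{lemm}

The Fourier transform splits $V$ and $V^0$ into the spaces
\[
V_\xi:=\{\ph\in H^1(-1,0)^d\,;\,\ph(-1)=0,\ i\xi\cdot\ph'+\partial_y\ph_d=0\},\qquad V^0_\xi:=\{\ph\in V_\xi\,;\,\gamma\ph=0\},
\]
where $\ph'$ is the horizontal part of $\ph$. It splits $a$ into sesquilinear forms $a_\xi$, which are uniformly bounded with respect to $|\cdot|_\xi$. By Lemma \ref{lemm:stokes}, $\operatorname{Re}a_\xi(\ph,\ph)\ge c|\ph|_\xi^2$ on $V_\xi$, with $c>0$ independent of $\xi$ and $\omega$.

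\begin{lemm}\label{lemm:trace}
For $\ph\in V_\xi$, we have $|\gamma\ph|\le C|\xi|\jx^{-1/2}|\ph|_0$. For $\xi\neq0$, there is $\psi_\xi\in V_\xi$ with $\gamma\psi_\xi=1$ and $|\psi_\xi|_\xi\le C\jx^{3/2}|\xi|^{-1}$.
\end{lemm}
\begin{proof}
Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and put $\chi_\xi(y):=\chi(\jx y)$. The first claim follows from the two identities
\[
\gamma\ph=-i\xi\cdot\int_{-1}^0\ph'\,dy=\int_{-1}^0\big(\ph_d\,\partial_y\chi_\xi-i\chi_\xi\,\xi\cdot\ph'\big)dy,
\]
used for $|\xi|\le1$ and $|\xi|\ge1$ respectively. For the second claim, we take $\psi_\xi:=(i\xi|\xi|^{-2}\partial_y\chi_\xi,\chi_\xi)$.
\end{proof}

The next lemma expresses the effect of the no-slip condition.

\begin{lemm}\label{lemm:friction}
Let $\alpha>1$ and $\delta>0$. There is $C_{\alpha,\delta}$ such that
\[
|\zeta|_0\le\delta|\zeta|_\xi+C_{\alpha,\delta}\sup_{\ph\in V^0_\xi,\ |\ph|_\xi\le1}\big|(is_1\zeta+s_2e_3\times\zeta,\ph)\big|
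\]
whenever $\alpha^{-1}\le|\xi|\le\alpha$, $\zeta\in V_\xi$, and $s_1,s_2\in\mathbb{R}$ satisfy $|s_1|+|s_2|=1$, with $s_2=0$ if $d=2$.
\end{lemm}
\begin{proof}
Otherwise there are $\xi_n$, $s_{1,n}$, $s_{2,n}$ and $\zeta_n\in V_{\xi_n}$ with $|\zeta_n|_0=1$ and $|\zeta_n|_{\xi_n}\le\delta^{-1}$, for which the supremum tends to $0$. Along a subsequence, the parameters converge and $\zeta_n\to\zeta$ weakly in $H^1$ and uniformly. The limit satisfies $\xi\ne0$, $\zeta\in V_\xi$ and $|\zeta|_0=1$.

For $\eta\in C_c^\infty(-1,0)$, we use the test function $(i\xi_n\partial_y\eta,|\xi_n|^2\eta)$, and also $(i\xi_n^\perp\eta,0)$ if $d=3$. Put $\varpi:=i\xi^\perp\cdot\zeta'$ if $d=3$ and $\varpi:=0$ if $d=2$. Since $i\xi\cdot\zeta'=-\partial_y\zeta_d$, we obtain in the limit
\[
is_1(|\xi|^2-\partial_y^2)\zeta_d=s_2\partial_y\varpi,\qquad is_1\varpi=s_2\partial_y\zeta_d.
\]
As $\zeta(-1)=0$, the functions $\zeta_d$, $\partial_y\zeta_d$ and $\varpi$ vanish at $y=-1$. If $s_1=0$, then $\zeta_d$ and $\varpi$ are constant and thus vanish. If $s_1\neq0$, then
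\[
(s_1^2-s_2^2)\partial_y^2\zeta_d=s_1^2|\xi|^2\zeta_d,
\]
which gives $\zeta_d=0$ and then $\varpi=0$. In both cases $\xi\cdot\zeta'=0$ as well. So $\zeta=0$, a contradiction.
\end{proof}

We close this section with the stability of the limit problem. Its weak form, with an additional force $\mathcal{G}$, is
\begin{equation}\label{eq:lid-weak}
\langle\partial_tw,\ph\rangle+a(w,\ph)=\int_\Omega w\cdot(w\cdot\nabla)\ph\,dx+\langle\mathcal{G},\ph\rangle,\qquad\ph\in V^0.
\end{equation}

\begin{lemm}\label{lemm:stab}
Let $w,w_1\in L^\infty L^2\cap L^2V^0\cap L^2L^\infty$ solve \eqref{eq:lid-weak} on $(0,T)$ with the forces $0$ and $\mathcal{G}$, respectively. With $\Gamma:=\|w\|_{L^2L^\infty}$, we have
\begin{align}
\|w_1-w\|_{L^2H^1}&\le Ce^{C\Gamma^2}\big(\|(w_1-w)(0)\|_{L^2}+\|\mathcal{G}\|_{L^2(V^0)'}\big),\label{stab-1}\\
\|w\|_{L^2H^{1,1}}&\le Ce^{C\Gamma^2}\|w(0)\|_{H^{1,0}}.\label{stab-2}
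\end{align}
If $d=2$, this remains true with $\Gamma:=\|\nabla w\|_{L^2L^2}$ and without the assumption $w,w_1\in L^2L^\infty$.
\end{lemm}
\begin{proof}
The nonlinear terms belong to $L^2(V^0)'$, so $z:=w_1-w$ is an admissible test function. Thus
\[
\frac12\frac{d}{dt}\|z\|_{L^2}^2+a_0(z,z)=\int_\Omega w\cdot(z\cdot\nabla)z\,dx+\langle\mathcal{G},z\rangle.
\]
The integral is at most $\|w\|_{L^\infty}\|z\|_{L^2}\|\nabla z\|_{L^2}$. If $d=2$, an integration by parts and Ladyzhenskaya's inequality also bound it by $C\|\nabla w\|_{L^2}\|z\|_{L^2}\|z\|_{H^1}$. Gronwall's lemma gives \eqref{stab-1}. Taking for $w_1$ the horizontal translates of $w$ and passing to difference quotients, we obtain \eqref{stab-2}.
\end{proof}

\section{Linear analysis}\label{sec:lin}
Let $I$ be an interval with the left endpoint $t_0$. We compare the linear surface wave problem
\begin{equation}\label{eq:lin}
\begin{dcases}
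\langle\partial_tv,\ph\rangle+a(v,\ph)+\int_\Sigma\Lambda^2h\,\gamma\ph\,dx'=\langle\cF,\ph\rangle,\qquad\ph\in V,\\
\partial_th=\gamma v,\qquad(v,h)(t_0)=(v_0,h_0)
\end{dcases}
\end{equation}
with the linear problem under the lid
\begin{equation}\label{eq:lin-lid}
\langle\partial_t\overline v,\ph\rangle+a(\overline v,\ph)=\langle\cF,\ph\rangle,\quad\ph\in V^0,\qquad\overline v(t)\in V^0,\qquad\overline v(t_0)=\mathbb{P}v_0.
\end{equation}
Here $v_0$ lies in the $L^2$-closure of $V$. The forces are functionals on $V$ of the form
\[
\langle\cF,\ph\rangle=\int_\Omega\Big(f\cdot\ph+\sum_{i,j}F_{ij}\partial_j\ph_i\Big)dx.
\]
We measure them by two norms, each an infimum over all representations $(f,F)$:
\begin{align*}
\|\cF\|_{W}&:=\inf\big(\|f\|_{L^2H^{2,0}}+\|F\|_{L^2H^{3,0}}\big),\\
\|\cF\|_{Z}&:=\inf\big(\|f\|_{L^2H^{2,0}}+\|F\|_{L^2H^{2,1}\cap L^\infty H^{2,0}}+\|\partial_tF\|_{L^2H^{2,-1}}\big).
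\end{align*}
Let $\fm:=\|v_0\|_{H^{3,0}}+\|\Lambda h_0\|_{H^3}+\|\cF\|_W$ be finite. For a representation which attains $\|\cF\|_W$ up to a factor $2$, we define
\[
m(\xi)^2:=|\widehat v_0|_0^2+|\Lambda\widehat h_0|^2+\int_I\big(\jx^{-2}|\widehat f|_0^2+|\widehat F|_0^2\big)dt.
\]
Then $\|\jx^3m\|_{L^2_\xi}\le C\fm$ and $\int m\,d\xi\le C\fm$.

\begin{lemm}\label{lemm:energy}
The problems \eqref{eq:lin} and \eqref{eq:lin-lid} have unique solutions with $v,\overline v\in C(I;H^{3,0})\cap L^2H^{3,1}$ and $h\in C(I;H^4)$. For almost every $\xi$,
\begin{equation}\label{en-1}
\big\||\widehat v|_0+|\widehat{\overline v}|_0+|\Lambda\widehat h|\big\|_{L^\infty_t}+\big\||\widehat v|_\xi+|\widehat{\overline v}|_\xi\big\|_{L^2_t}\le Cm
\end{equation}
with $C$ independent of $\omega$. For $\xi\neq0$ and $\rho:=\jx^{3/2}|\xi|^{-1}\Lambda^{-1}$, we also have
\begin{gather}
\|\Lambda\widehat h\|_{L^2_t}^2\le C\big(\jx^{-1}\rho+\rho^2\big)m^2+C|\xi|^{-1}\jx^{-1/2}m\,\|\gamma\widehat v\|_{L^2_t},\label{en-2}\\
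\|\gamma\widehat v\|_{L^2_t}\le C|\xi|\jx^{-3/2}m,\qquad\|\Lambda\widehat h\|_{L^2_t}\le C\big(\jx^{-1}+\rho\big)m.\label{en-3}
\end{gather}
\end{lemm}
\begin{proof}
The equations decouple in $\xi$. On a bounded set of frequencies, $\gamma$ is bounded on $L^2$ by Lemma \ref{lemm:trace}. There \eqref{eq:lin} is a bounded perturbation of a parabolic problem with a coercive form, and so it is uniquely solvable. The same is true for \eqref{eq:lin-lid}. The identity
\[
\frac12\frac{d}{dt}\big(|\widehat v|_0^2+|\Lambda\widehat h|^2\big)+\operatorname{Re}a_\xi(\widehat v,\widehat v)=\operatorname{Re}\langle\widehat\cF,\widehat v\rangle
\]
and its analogue for $\overline v$ give \eqref{en-1}. This bound allows us to remove the frequency cut-off by dominated convergence.

Testing with $\psi_\xi$ from Lemma \ref{lemm:trace} gives
\[
\Lambda^2\widehat h=-\partial_t(\widehat v,\psi_\xi)-a_\xi(\widehat v,\psi_\xi)+\langle\widehat\cF,\psi_\xi\rangle.
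\]
We multiply this by the conjugate of $\widehat h$ and integrate over a bounded time interval. In the first term on the right, we integrate by parts and use $\partial_t\widehat h=\gamma\widehat v$. Since $|\cdot|_0\le\jx^{-1}|\cdot|_\xi$, the bound \eqref{en-1} yields
\[
\|\Lambda\widehat h\|_{L^2_t}^2\le C\jx^{-1}\rho m^2+C|\xi|^{-1}\jx^{-1/2}m\|\gamma\widehat v\|_{L^2_t}+C\rho m\|\Lambda\widehat h\|_{L^2_t}.
\]
This proves \eqref{en-2}. The first bound in \eqref{en-3} follows from Lemma \ref{lemm:trace} and \eqref{en-1}. Inserting it into \eqref{en-2} gives the second.
\end{proof}

We come to the main linear estimate. It says that the waves are small in norms just below those of Lemma \ref{lemm:energy}, uniformly with respect to the data and the force.

\begin{lemm}\label{lemm:small}
There is a function $\kappa=\kappa(\ep)\ge\ep^{1/2}$, depending only on $\Sigma,K,\omega$ and tending to $0$ as $\ep\to0$, such that
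\begin{equation}\label{small}
\|v-\overline v\|_{L^2L^\infty}+\|\gamma v\|_{L^2H^3}+\|\Lambda\nabla'h\|_{L^2H^2}+\ep\|\Lambda^2\nabla'h\|_{L^2H^{3/2}}\le\kappa\,\fm.
\end{equation}
\end{lemm}
\begin{proof}
Translating time and extending $\cF$ by zero, we may assume $I=[0,\infty)$. Put $z:=v-\overline v$, and fix $\alpha>1$ and $0<\delta<1$.

\emph{Step 1.} We claim that there is $\ep(\alpha,\delta)>0$ such that
\begin{equation}\label{mid}
\big\||\widehat z|_0\big\|_{L^2_t}\le C\delta m\qquad\text{for }\alpha^{-1}\le|\xi|\le\alpha,\quad\ep\le\ep(\alpha,\delta).
\end{equation}
Extend $\widehat z$ and $\widehat h$ by zero to $t<0$, and let $\zeta(\tau)\in V_\xi$ and $\eta(\tau)$ be their Fourier transforms in time. The surface term in \eqref{eq:lin} vanishes for $\ph\in V^0$, and $z(0)$ is orthogonal to $V^0$. Hence
\begin{equation}\label{res}
i\tau(\zeta,\ph)+a_\xi(\zeta,\ph)=0\quad\text{for }\ph\in V^0_\xi,\qquad\gamma\zeta=i\tau\eta-\widehat h_0.
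\end{equation}
Let $\tau_*\ge1$. For $|\tau|\ge\tau_*$, Lemma \ref{lemm:friction} with $(s_1,s_2)=(1,0)$ and \eqref{res} give
\[
|\zeta|_0\le\big(\delta+C_{\alpha,\delta}\tau_*^{-1}\big)|\zeta|_\xi.
\]
We fix $\tau_*=\tau_*(\alpha,\delta)$ so that the bracket is at most $2\delta$. By Plancherel's theorem and \eqref{en-1}, these $\tau$ contribute at most $C\delta m$ to \eqref{mid}.

For $|\tau|\le\tau_*$, we take $\ph=\zeta-(\gamma\zeta)\psi_\xi\in V^0_\xi$ in \eqref{res}. The real part gives
\[
c|\ph|_\xi^2\le|\gamma\zeta|\,\big|i\tau(\psi_\xi,\ph)+a_\xi(\psi_\xi,\ph)\big|,
\]
and so $|\zeta|_\xi\le C_\alpha\tau_*|\gamma\zeta|$. By \eqref{Lambda} and \eqref{en-3}, we have $\|\widehat h\|_{L^2_t}+|\widehat h_0|\le C_\alpha\ep m$. The second identity in \eqref{res} now shows that these $\tau$ contribute at most $C_\alpha\tau_*^2\ep m$. This proves \eqref{mid}.

\emph{Step 2.} Let $\ep\le\ep(\alpha,\delta)$. By Minkowski's inequality,
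\[
\|z\|_{L^2L^\infty}\le C\int\|\widehat z\|_{L^2_tL^\infty_y}\,d\xi.
\]
By \eqref{agmon} and \eqref{en-1}, the integrand is always at most $C\jx^{-1/2}m$. By \eqref{mid}, it is at most $C\delta^{1/2}m$ for $\alpha^{-1}\le|\xi|\le\alpha$. If $\Sigma=\mathbb{R}^{d-1}$, the region $|\xi|<\alpha^{-1}$ contributes at most $C\alpha^{-1/2}\fm$ by the Cauchy--Schwarz inequality. On the torus, this region consists of $\xi=0$, where $V_\xi=V_\xi^0$ and thus $\widehat z=0$. Therefore
\[
\|z\|_{L^2L^\infty}\le C(\alpha^{-1/2}+\delta^{1/2})\fm.
\]

\emph{Step 3.} The other terms in \eqref{small} are bounded by $C\|\jx^3n\|_{L^2_\xi}$, where
\[
n(\xi):=\|\gamma\widehat v\|_{L^2_t}+\big(|\xi|\jx^{-1}+\ep\Lambda|\xi|\jx^{-3/2}\big)\|\Lambda\widehat h\|_{L^2_t}.
\]
From \eqref{en-3} and \eqref{Lambda}, we have $n\le C(|\xi|\jx^{-3/2}+\ep^{1/2})m$. Outside the range $\alpha^{-1}\le|\xi|\le\alpha$, this is at most $C(\alpha^{-1/2}+\ep^{1/2})m$. Inside this range, we use $\gamma v=\gamma z$. Lemma \ref{lemm:trace} and \eqref{mid} give $\|\gamma\widehat v\|_{L^2_t}\le C_\alpha\delta m$, and then \eqref{en-2} gives $n\le C_\alpha(\ep+\delta)^{1/2}m$.

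Altogether, the left hand side of \eqref{small} is at most
\[
\big(C\alpha^{-1/2}+C_\alpha(\ep+\delta)^{1/2}\big)\fm.
\]
Choosing first $\alpha$, then $\delta$ and finally $\ep$, we see that the best constant in \eqref{small}, taken over all $\sigma$ satisfying \eqref{sigma}, tends to $0$. We let $\kappa$ be the maximum of this constant and $\ep^{1/2}$.
\end{proof}

From now on, $\ep$ is so small that $\kappa\le1$. We put $\lambda:=\kappa/\ep$ and note that
\begin{equation}\label{param}
\lambda\ge1,\qquad\ep\lambda=\kappa,\qquad\ep^{1/4}\le\kappa^{1/2},\qquad\lambda^{-1/2}\le\kappa^{1/2}.
\end{equation}

\begin{df}
For a compact interval $I$, let $X(I)$ be the Banach space of all $(v,h)\in C(I;V\cap H^{2,1})\times C(I;H^4)$ with $\partial_th=\gamma v$ for which
\begin{align*}
\|(v,h)\|_{X(I)}:={}&\|v\|_{L^\infty H^{3,0}\cap L^2H^{3,1}}+\|\Lambda h\|_{L^\infty H^3}+\ep^{-1/2}\|\nabla'h\|_{L^2H^{7/2}}\\
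&+\lambda^{-1}\big(\|\partial_tv\|_{L^2H^{2,0}}+\|v\|_{L^\infty H^{2,1}\cap L^2H^{2,2}}\big)
\end{align*}
is finite. The norms of the data and of the force, and the auxiliary quantity, are
\begin{align*}
\|(v_0,h_0)\|_D&:=\|v_0\|_{H^{3,0}}+\|\Lambda h_0\|_{H^3}+\lambda^{-1}\|v_0\|_{H^{2,1}},\\
\|\cF\|_{Y(I)}&:=\|\cF\|_W+\lambda^{-1}\|\cF\|_Z,\\
A[v](I)&:=\|v\|_{L^2(I;L^\infty)}+\|\gamma v\|_{L^2(I;H^3)}.
\end{align*}
\end{df}

\begin{lemm}\label{lemm:lin}
There is $C_0\ge1$ such that, for $v_0\in V$, the solution of \eqref{eq:lin} satisfies
\[
\|(v,h)\|_{X(I)}\le C_0\big(\|(v_0,h_0)\|_D+\|\cF\|_{Y(I)}\big).
\]
\end{lemm}
\begin{proof}
By \eqref{en-3} and \eqref{Lambda},
\[
|\xi|\jx^{7/2}\|\widehat h\|_{L^2_t}\le C\big(\jx^{1/2}\Lambda^{-1}+\jx^2\Lambda^{-2}\big)\jx^3m\le C\ep^{1/2}\jx^3m.
\]
Together with \eqref{en-1}, this bounds the first line in the norm of $X(I)$ by $C\fm$.

For the second line, take any representation $(f,F)$ with finite $Z$-norm. We first remove the tangential stress on the surface. Let $\Psi=(\Psi_i)_{i<d}$ solve
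\[
\Delta\Psi_i=F_{id}\quad\text{in }\Omega,\qquad\Psi=0\quad\text{on }\partial\Omega.
\]
With the cut-off $\chi=\chi(y)$ from the proof of Lemma \ref{lemm:trace}, put $r:=(\partial_y(\chi\Psi),-\div'(\chi\Psi))\in V$. The regularity of the Dirichlet problem gives
\[
\|r\|_{H^{2,k}}\le C\|F\|_{H^{2,k-1}}\quad(k=1,2),\qquad\|\partial_tr\|_{H^{2,0}}\le C\|\partial_tF\|_{H^{2,-1}}.
\]
On $y=0$, we have $r_d=0$ and $2(\DD r)_{id}=\partial_y^2\Psi_i=F_{id}$ for $i<d$. So $G:=F-2\DD r$ satisfies $G_{id}=0$ there, and for $\ph\in V$
\[
\int_\Omega\sum_{i,j}G_{ij}\partial_j\ph_i\,dx=\int_\Omega(\nabla G_{dd}-\div G)\cdot\ph\,dx.
\]
In view of \eqref{gauss}, the difference $v-r$ solves
\begin{gather*}
\langle\partial_t(v-r),\ph\rangle+a_0(v-r,\ph)=\int_\Omega f_1\cdot\ph\,dx,\\
f_1:=f-\partial_tr+\nabla G_{dd}-\div G-\omega e_3\times v-\nabla(\Lambda^2h)^*.
\end{gather*}
By \eqref{ext}, \eqref{en-1} and \eqref{small}, we have $\|f_1\|_{L^2H^{2,0}}\le C\|\cF\|_Z+C\lambda\fm$ for a suitable representation.

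The form $a_0$ defines a positive self-adjoint operator on the $L^2$-closure of $V$. Its form domain is $V$, and its domain is contained in $H^2$ by Lemma \ref{lemm:stokes}. The spectral theorem, applied to $\langle D'\rangle^2(v-r)$, therefore gives $v\in C(I;H^{2,1})$ and
\[
\|\partial_tv\|_{L^2H^{2,0}}+\|v\|_{L^\infty H^{2,1}\cap L^2H^{2,2}}\le C\big(\|v_0\|_{H^{2,1}}+\|\cF\|_Z+\lambda\fm\big).
\]
Dividing by $\lambda$ finishes the proof.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlin}
Let $(v,h)\in X(I)$, and put $N:=\|(v,h)\|_{X(I)}$ and $U:=(v,\theta)$. Lemma \ref{lemm:trace} gives $\|\gamma v\|_{H^{s-1/2}}\le C\|v\|_{H^{s,0}}$. Combining this with \eqref{emb}, \eqref{ext} and \eqref{Lambda}, we obtain
\begin{gather}
\|U\|_{L^\infty H^{3,0}\cap L^2H^{3,1}\cap L^2\cM}\le CN,\qquad\|U\|_{L^\infty\cM}\le C\lambda^{1/2}N,\label{U}\\
\|\nabla\theta\|_{L^\infty(L^\infty_yH^1)\cap L^\infty H^{2,0}}+\|\nabla^2\theta\|_{L^\infty H^{1,0}}\le CN,\label{theta}\\
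\|b\|_{L^\infty\cM}\le C\ep N,\qquad\|\nabla b\|_{L^\infty\cM}\le C\ep^{1/4}N,\qquad\|\nabla^2b\|_{L^2H^{2,0}}\le C\ep^{1/2}N,\label{b}\\
\|(\theta,\nabla\theta)\|_{L^2\cM}\le C\|\gamma v\|_{L^2H^3},\qquad A[v](I)\le C\min\{1,|I|^{1/4}\}N.\label{A}
\end{gather}
For the last bound, note that \eqref{emb} controls $v$ in $L^p(I;L^\infty_yH^3)$ for $p=2$ and $p=4$.

We now write \eqref{eq:main} in the form \eqref{eq:lin}. We have $M=I+e_d\otimes b-b_dI+O(|b|^2)$ and $\partial_tb=\nabla\theta$. So the quadratic terms without a factor $b$ or $\nabla b$ add up to $Q(v,v)$, where
\[
Q(v_1,v_2):=(B_1\cdot\nabla)v_2+(v_2\cdot\nabla\theta_1)e_d-(\partial_y\theta_1)v_2
\]
and $\theta_1$, $B_1$ are associated with $v_1$. Thus \eqref{eq:main} is \eqref{eq:lin} with
\begin{equation}\label{force}
\cF=-Q(v,v)+\cR(v,h).
\end{equation}
The remainder $\cR$ is represented by $(f+\nabla q^*,F)$, where $q:=\sigma(\mathcal{K}(h)-\Delta'h)$ and $f$, $F$ are sums of the following products:
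\begin{equation}\label{list}
\begin{aligned}
f:&\quad b\,\partial_tv,\quad b\,v,\quad b\,U\,\nabla U,\quad\nabla b\,U\,U,\quad\nabla b\,\nabla v,\quad\nabla b\,\nabla b\,v,\\
F:&\quad b\,\nabla v,\quad\nabla b\,v.
\end{aligned}
\end{equation}
Each product carries a coefficient $c(b)$ which is analytic near $b=0$. The first four products in $f$ come from the first integral in \eqref{eq:main}. The others come from the viscous term, because $\DD_h(Mv)=\DD v+c(b)\,b\,\nabla v+c(b)\,\nabla b\,v$, and likewise for $\ph$.

\begin{lemm}\label{lemm:Q}
For $(v_i,h_i)\in X(I)$ with norms $N_i$ $(i=1,2)$,
\[
\|Q(v_1,v_2)\|_{Y(I)}\le C\big(A[v_1](I)N_2+A[v_2](I)N_1+\kappa^{1/2}N_1N_2\big).
\]
\end{lemm}
\begin{proof}
The field $B_1$ is tangent to both boundaries, and $\div B_1=-\partial_y\theta_1$. Hence
\begin{equation}\label{Qweak}
\int_\Omega Q(v_1,v_2)\cdot\ph\,dx=-\int_\Omega v_2\cdot(B_1\cdot\nabla)\ph\,dx+\int_\Omega(v_2\cdot\nabla\theta_1)\ph_d\,dx.
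\end{equation}
By \eqref{tame}, \eqref{U} and \eqref{A}, it follows that
\begin{align*}
\|Q(v_1,v_2)\|_W&\le\|v_2\otimes B_1\|_{L^2H^{3,0}}+\|v_2\cdot\nabla\theta_1\|_{L^2H^{2,0}}\\
&\le C\big(A[v_1](I)N_2+A[v_2](I)N_1\big).
\end{align*}
For the $Z$-norm, we use the representation $(Q,0)$. Every term in $Q$ is of the form $U\nabla U$, so \eqref{U} gives $\|Q(v_1,v_2)\|_{L^2H^{2,0}}\le C\lambda^{1/2}N_1N_2$. We conclude by \eqref{param}.
\end{proof}

\begin{lemm}\label{lemm:R}
Let $L\ge1$ and let $\ep$ be small depending on $L$. On the ball of radius $L$ in $X(I)$,
\[
\|\cR(v_1,h_1)-\cR(v_2,h_2)\|_{Y(I)}\le C_L\kappa^{1/2}\|(v_1-v_2,h_1-h_2)\|_{X(I)}.
\]
Moreover, $\cR(0,0)=0$.
\end{lemm}
\begin{proof}
By \eqref{b}, $b$ stays in a small ball of the algebra $\cM$. There the maps $b\mapsto c(b)$ are bounded and Lipschitz, with values in the multipliers of $H^{1,0}$ and $H^{2,0}$. It therefore suffices to estimate the products themselves. All the bounds below are multilinear, that is, the factors may come from different elements of $X(I)$. The estimate for differences then follows by telescoping.

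\emph{The $W$-norm.} Besides the products in \eqref{list}, the gradient $\nabla F$ contains only $b\,\nabla^2v$ and $\nabla^2b\,v$. By \eqref{U} and \eqref{b}, we have in $L^2H^{2,0}$
\begin{align*}
\|b\,\partial_tv\|+\|b\,\nabla^2v\|&\le C\ep\lambda N^2,&
\|b\,U\,\nabla U\|&\le C\ep\lambda^{1/2}N^3,\\
\|(b,\nabla b)(v,\nabla v)\|&\le C\ep^{1/4}N^2,&
\|\nabla b\,U\,U\|+\|\nabla b\,\nabla b\,v\|&\le C\ep^{1/4}N^3,\\
\|\nabla^2b\,v\|&\le C(\ep\lambda)^{1/2}N^2.
\end{align*}
By \eqref{param}, each of the prefactors is at most $C\kappa^{1/2}$.

The curvature term is the series
\[
q=\sigma\sum_{n\ge1}\binom{-1/2}{n}\div'\big(|\nabla'h|^{2n}\nabla'h\big).
\]
We have $\|\nabla'h\|_{L^\infty L^\infty}\le C\ep N$ and $\|\nabla'h\|_{L^2H^{7/2}}\le\ep^{1/2}N$. By \eqref{tame} and \eqref{ext}, the $n$-th term contributes at most $\sigma C^n\ep^{2n+1/2}N^{2n+1}$ to $\|\nabla q^*\|_{L^2H^{2,0}}$. Since $\sigma\ep^2\le K$, the series and its Lipschitz constant are bounded by $C_L\ep^{1/2}$.

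We have thus estimated $f+\nabla q^*$ in $L^2H^{2,0}$ and $F$ in $L^2H^{2,1}\subset L^2H^{3,0}$ with the factor $\kappa^{1/2}$.

\emph{The $Z$-norm.} Two more quantities have to be bounded. First,
\[
\|F\|_{L^\infty H^{2,0}}\le C_L(\ep\lambda+\ep^{1/4})N^2.
\]
Second, we write $c(b)\,b\,\nabla\partial_tv=\nabla(c(b)\,b\,\partial_tv)-\nabla(c(b)\,b)\,\partial_tv$. Then $\partial_tF$ is the sum of $\nabla(c(b)\,b\,\partial_tv)$ and of the products
\[
\nabla b\,\partial_tv,\qquad\nabla\theta\,\nabla v,\qquad\nabla^2\theta\,v,\qquad\nabla\theta\,\nabla b\,v.
\]
The gradient term is bounded in $L^2H^{2,-1}$ by $C_L\kappa N^2$. The first product is bounded in $L^2H^{2,0}$ by $C\ep^{1/4}\lambda N^2$. By \eqref{U}--\eqref{b}, the other three are bounded in $L^2H^{1,0}\subset L^2H^{2,-1}$ by $C(N^2+N^3)$. Here, for $\nabla\theta\,\nabla v$, we use $\nabla\theta\in L^\infty(L^\infty_yH^1)$ and $\nabla v\in L^2H^{2,0}$. After multiplication by $\lambda^{-1}$, all these bounds carry the factor $\kappa^{1/2}$, by \eqref{param}.
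\end{proof}

\section{A priori estimates}\label{sec:apriori}
We first construct local solutions on a time interval which does not depend on $\ep$.

\begin{lemm}\label{lemm:LWP}
For $L\ge1$, there are $T_L>0$ and $\ep_L>0$ with the following property. If $\ep\le\ep_L$, $v_0\in V$ and $\|(v_0,h_0)\|_D\le L$, then \eqref{eq:main} has a solution in $X([0,T_L])$. Any other solution in $X([0,T'])$ with the same data agrees with it near $t=0$.
\end{lemm}
\begin{proof}
We map $(v,h)$ to the solution of \eqref{eq:lin} with the force \eqref{force}. The image of $0$ has norm at most $C_0L$. By Lemmas \ref{lemm:lin}, \ref{lemm:Q}, \ref{lemm:R} and by \eqref{A}, the Lipschitz constant on the ball of radius $2C_0L$ is at most $C_L(T_L^{1/4}+\kappa^{1/2})$. For small $T_L$ and $\ep$, this is at most $1/2$, and the map is a contraction of the ball.

The norm of any solution in $X([0,t])$ tends to $\|(v_0,h_0)\|_D$ as $t\to0$. So every solution lies in this ball for small $t$, which gives the uniqueness.
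\end{proof}

The next lemma bounds the large norm in terms of the auxiliary quantity.

\begin{lemm}\label{lemm:X}
There is $C_1$, independent of $L$, such that every solution with $\|(v,h)\|_{X(I)}\le L$ satisfies
\[
\|(v,h)\|_{X(I)}\le C_0\|(v,h)(t_0)\|_D+\big(C_1A[v](I)+C_L\kappa^{1/2}\big)\|(v,h)\|_{X(I)},
\]
provided that $\ep$ is small depending on $L$.
\end{lemm}
\begin{proof}
We apply Lemma \ref{lemm:lin} to the force \eqref{force} and use Lemmas \ref{lemm:Q} and \ref{lemm:R}.
\end{proof}

In turn, the auxiliary quantity is controlled by the limit flow, up to an error which vanishes with $\ep$.

\begin{lemm}\label{lemm:lim}
Assume {\bf(A1)} and {\bf(A2)}. Let $T'<T$ and let $(v,h)$ be a solution of \eqref{eq:main} with $\|(v,h)\|_{X([0,T'])}\le L$. If $\ep$ is small depending on $L$, then on $(0,T')$
\[
\|v-w\|_{L^2L^\infty}+\|\gamma v\|_{L^2H^3}+\|\Lambda\nabla'h\|_{L^2H^2}\le C_{L,R_1,R_2}\,\kappa^{1/8}.
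\]
\end{lemm}
\begin{proof}
Let $\overline v$ solve \eqref{eq:lin-lid} with the force \eqref{force}. By Lemmas \ref{lemm:Q}, \ref{lemm:R} and by \eqref{A}, we have $\fm\le C_L$. Lemmas \ref{lemm:energy} and \ref{lemm:small} then give
\begin{equation}\label{lim-1}
\begin{gathered}
\|\overline v\|_{L^\infty H^{3,0}\cap L^2H^{3,1}}\le C_L,\\
\|v-\overline v\|_{L^2L^\infty}+\|\gamma v\|_{L^2H^3}+\|\Lambda\nabla'h\|_{L^2H^2}\le C_L\kappa.
\end{gathered}
\end{equation}
It remains to compare $\overline v$ with $w$. By \eqref{Qweak}, $\overline v$ solves \eqref{eq:lid-weak} with $\overline v(0)=w(0)$ and
\[
\langle\mathcal{G},\ph\rangle=\int_\Omega\Big\{(v\otimes v-\overline v\otimes\overline v):\nabla\ph-\theta\,v\cdot\partial_y\ph-(v\cdot\nabla\theta)\ph_d\Big\}dx+\langle\cR(v,h),\ph\rangle.
\]
Each term in the integral is the product of a factor bounded in $L^\infty L^2$ and one of $v-\overline v$, $\theta$, $\nabla\theta$. By \eqref{lim-1} and \eqref{A}, these three are at most $C_L\kappa$ in $L^2L^\infty$. Together with Lemma \ref{lemm:R}, this gives $\|\mathcal{G}\|_{L^2(V^0)'}\le C_L\kappa^{1/2}$.

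Since $\mathbb{P}$ commutes with horizontal derivatives, $\|w(0)\|_{H^{1,0}}\le R_1$. From \eqref{emb}, Lemma \ref{lemm:stab} and \eqref{lim-1}, we conclude that
\[
\|\overline v-w\|_{L^2L^\infty}\le C\|\overline v-w\|_{L^2H^1}^{1/4}\|\overline v-w\|_{L^2H^{1,1}}^{3/4}\le C_{L,R_1,R_2}\,\kappa^{1/8}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:pf}
\begin{proof}[Proof of Theorem \ref{thm:1}]
By {\bf(A2)}, there is a partition $0=T_0<T_1<\dots<T_{n_0}=T$ such that
\[
\|w\|_{L^2(T_{n-1},T_n;L^\infty)}\le\frac1{4C_1},\qquad n_0\le n_*:=\lceil16C_1^2R_2^2\rceil+1.
\]
By {\bf(A1)}, we have $\|(v_0,h_0)\|_D\le2R_1$. We define
\[
L:=1+4R_1\sum_{n=1}^{n_*}(2C_0)^n,
\]
which does not depend on $\ep$. We then choose $\ep_0$ so that, for $\ep\le\ep_0$, the lemmas of Section \ref{sec:apriori} apply with this $L$, and their constants satisfy
\[
C_1C_{L,R_1,R_2}\,\kappa^{1/8}+C_L\kappa^{1/2}\le\frac14.
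\]

Suppose that the solution exists on $[0,T']$ for some $T'<T$, and that its norm in $X([0,T'])$ is at most $L$. Let $I_n:=[T_{n-1},T_n]\cap[0,T']$ be nonempty. Lemma \ref{lemm:lim} shows that
\[
A[v](I_n)\le\frac1{4C_1}+C_{L,R_1,R_2}\,\kappa^{1/8}.
\]
So the last term in Lemma \ref{lemm:X} can be absorbed, and
\[
\|(v,h)\|_{X(I_n)}\le2C_0\|(v,h)(T_{n-1})\|_D.
\]
Since $\|(v,h)(T_n)\|_D\le\|(v,h)\|_{X(I_n)}$ whenever $T_n\le T'$, induction gives $\|(v,h)\|_{X(I_n)}\le2R_1(2C_0)^n$. Summing over $n$, we obtain the improved bound
\begin{equation}\label{improved}
\|(v,h)\|_{X([0,T'])}\le L/2.
\end{equation}

The left hand side of \eqref{improved} is continuous in $T'$, and it tends to $\|(v_0,h_0)\|_D\le L/2$ as $T'\to0$. Hence \eqref{improved} holds as long as the solution exists and $T'<T$. Lemma \ref{lemm:LWP} then extends the solution in steps of the fixed length $T_L$, so it exists on $[0,T)$.

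Letting $T'\to T$ in \eqref{improved} gives \eqref{class} and \eqref{main:bound}. Lemma \ref{lemm:lim} and $\partial_th=\gamma v$ give \eqref{main:limit}. Finally, let a second solution in the class \eqref{class} be given. The set of times up to which the two solutions agree is closed by continuity and open by Lemma \ref{lemm:LWP}. So they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
(i) For $d=2$, the Galerkin method gives a global weak solution of \eqref{eq:lid} with $\|\nabla w\|_{L^2L^2}\le CR_1$. By \eqref{emb} and the last assertion of Lemma \ref{lemm:stab},
\[
\|w\|_{L^2(0,\infty;L^\infty)}\le C\|w\|_{L^2(0,\infty;H^{1,1})}\le CR_1e^{CR_1^2}.
\]

(ii) In this part, no constant depends on $\omega$. We write $f^\sharp$ and $f^\flat$ for the parts of $f$ with $|\xi|\ge1$ and $|\xi|<1$.

\emph{Step 1.} We claim that for every $\delta_1>0$, the solution of \eqref{eq:lin-lid} satisfies
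\begin{equation}\label{rot}
\|\overline v^\sharp\|_{L^2L^\infty}\le\delta_1\big(\|v_0\|_{H^{3,0}}+\|\cF\|_W\big)
\end{equation}
if $|\omega|$ is large enough. As before, we may take $I=[0,\infty)$, and we define $m$ and $\fm$ with $h_0=0$. Fix $\alpha>1$ and $0<\delta<1$, and let $1\le|\xi|\le\alpha$.

Suppose that $\tau\in\mathbb{R}$ and $\zeta\in V^0_\xi$ satisfy
\[
|i\tau(\zeta,\ph)+a_\xi(\zeta,\ph)|\le\beta|\ph|_\xi\qquad\text{for all }\ph\in V_\xi^0.
\]
Taking $\ph=\zeta$ and the real part, we get $|\zeta|_\xi\le C\beta$. It follows that $|(i\tau\zeta+\omega e_3\times\zeta,\ph)|\le C\beta|\ph|_\xi$. Lemma \ref{lemm:friction} with $(s_1,s_2)=(\tau,\omega)/(|\tau|+|\omega|)$ now gives
\begin{equation}\label{rot-res}
|\zeta|_0\le C\big(\delta+C_{\alpha,\delta}|\omega|^{-1}\big)\beta\le C\delta\beta
\end{equation}
for $|\omega|\ge C_{\alpha,\delta}/\delta$, uniformly in $\tau$.

Let $\vartheta(t):=\min\{t/\delta,1\}$. The function $\vartheta\widehat{\overline v}$ has zero initial value, and its force is $\vartheta\widehat\cF+\vartheta'\widehat{\overline v}$. By \eqref{en-1}, this force has norm at most $C\delta^{-1/2}m$ in $L^2(0,\infty;(V_\xi^0)')$. So \eqref{rot-res} and Plancherel's theorem in time yield $\||\vartheta\widehat{\overline v}|_0\|_{L^2_t}\le C\delta^{1/2}m$. By \eqref{en-1}, the same bound holds for $(1-\vartheta)\widehat{\overline v}$. We now use \eqref{agmon} as in Step 2 of the proof of Lemma \ref{lemm:small} and obtain
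\[
\|\overline v^\sharp\|_{L^2L^\infty}\le C(\delta^{1/4}+\alpha^{-1/2})\fm.
\]
This proves \eqref{rot}.

\emph{Step 2.} The problem \eqref{eq:lid} is \eqref{eq:lin-lid} with $f=0$ and $F=w\otimes w$. Let $E(I):=C(I;H^{3,0})\cap L^2(I;H^{3,1})$. By \eqref{tame} and \eqref{emb}, we have
\begin{gather*}
\|w_1\otimes w_2\|_{L^2H^{3,0}}\le C\big(\|w_1\|_{L^2L^\infty}\|w_2\|_{E(I)}+\|w_2\|_{L^2L^\infty}\|w_1\|_{E(I)}\big),\\
\|w\|_{L^2L^\infty}\le C|I|^{1/4}\|w\|_{E(I)}.
\end{gather*}
Together with \eqref{en-1}, these bounds give a local solution in $E(I)$ by contraction, on an interval whose length depends only on $\|w(t_0)\|_{H^{3,0}}$. They also give
\begin{equation}\label{rot-E}
\|w\|_{E(I)}\le C\|w(t_0)\|_{H^{3,0}}+C\|w\|_{L^2(I;L^\infty)}\|w\|_{E(I)}.
\end{equation}
By \eqref{emb} and the energy identity, there is $C_2$ such that
\[
\|w^\flat\|_{L^2L^\infty}\le C\|w\|_{L^2H^1}\le C_2R_1.
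\]
We put $R_2:=C_2R_1+2$.

Suppose that $\|w\|_{L^2(0,T';L^\infty)}\le R_2$. We cut $[0,T']$ into finitely many intervals on which the last term of \eqref{rot-E} can be absorbed. Their number depends only on $R_2$. This gives
\[
\|w\|_{E([0,T'])}+\|w\otimes w\|_{L^2(0,T';H^{3,0})}\le C_{R_1}.
\]
By \eqref{rot}, there is $\omega_0=\omega_0(\Sigma,R_1)$ such that $\|w^\sharp\|_{L^2(0,T';L^\infty)}\le1$ for $|\omega|\ge\omega_0$. Hence $\|w\|_{L^2(0,T';L^\infty)}\le R_2-1$. By continuity in $T'$, these bounds hold as long as $w$ exists. So $w$ is global and satisfies {\bf(A2)} with $T=\infty$.

The last assertion of the theorem now follows from Theorem \ref{thm:1}.
\end{proof}

\end{document}
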